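\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{prop}[THM]{Proposition}
\newtheorem{cor}[THM]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[THM]{Definition}
\newtheorem{cons}[THM]{Construction}
\newtheorem{rmk}[THM]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fa}{\mathcal{F}^{+}}
\newcommand{\Fb}{\mathcal{F}^{-}}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Reconstruction of pseudo-Anosov flows]{Reconstruction of pseudo-Anosov flows from infinity, without orientability or transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

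\begin{abstract}
Let a torsion-free group act on $S^1$ preserving a bifoliar pair of almost laminations. We prove that the action comes from a topological pseudo-Anosov flow in a closed $3$-manifold if and only if the group acts properly and cocompactly on the pairs of distinct points that share a leaf in the associated bifoliated plane. No orientability or transitivity is assumed. Properness for one foliation already yields a $3$-manifold with a flow realizing the action. We also construct a flowable, Anosov-like action, on a plane that is neither trivial nor skew, of a finitely generated group that is not a $3$-manifold group. This answers a question of Barthelm\'e, Frankel and Mann, and shows that the flowable condition of Baik, Wu and Zhao cannot replace properness.
\end{abstract}

\maketitle

\section{Introduction}

In low-dimensional topology, a geometric object can often be recognized, and then rebuilt, from the action of its fundamental group at infinity. The prototype is the convergence group theorem \cite{Tuk,Gab,CJ}. It says that a torsion-free group of circle homeomorphisms is a closed surface group acting on $\partial\mathbb H^2$ exactly when it acts properly and cocompactly on distinct triples. We prove a theorem of the same shape for pseudo-Anosov flows.

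Throughout, manifolds are connected and Hausdorff but need not be orientable. Pseudo-Anosov flows are topological (Definition \ref{def:pA}) and include Anosov flows. ``Properly'' means properly discontinuously.

A pseudo-Anosov flow in a closed $3$-manifold $M$ has an orbit space, which is a plane with two transverse singular foliations and an action of $\pi_1(M)$ \cite{Bar,Fen94,FM}. The plane has an ideal circle \cite{Fen12}, on which the leaves define two invariant almost laminations. Conversely, Barthelm\'e, Bonatti and Mann \cite{BBM} determined which pairs $(\Lambda^+,\Lambda^-)$ come from a bifoliated plane $(\PP,\Fa,\Fb)$. Such pairs are called \emph{bifoliar}. They also showed that the plane is unique, so an action on $S^1$ preserving $\Lambda^\pm$ extends to $\PP$. A flow \emph{realizes} the action on $S^1$ if its orbit space is equivariantly isomorphic to $\PP$.

\begin{que}[{\cite[Question 1]{BWZ}}]\label{q:main}
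Which actions on $S^1$ preserving a pair of almost laminations are realized by pseudo-Anosov flows in closed $3$-manifolds, and how is the flow recovered?
\end{que}

Baik, Wu and Zhao \cite[Theorem 1.1]{BWZ} treat actions that preserve orientations of $\Lambda^\pm$ and satisfy a condition called \emph{flowable}. Their construction recovers the transitive flows with orientable foliations. Independently, Barthelm\'e, Fenley and Mann \cite{BFeM} characterized the transversally orientable flows other than suspensions of Anosov maps, extending Thurston's theory of extended convergence groups \cite{Thu}. Mann and Taylor \cite{MT} gave a dynamical characterization in two cases: actions preserving leafwise orientations and, using veering triangulations, transitive flows in orientable manifolds. B\'eguin and Iakovoglou \cite{BI} characterized non-singular flows in orientable manifolds by Markovian families, and announced a singular version. None of the theorems proved in these papers covers non-transitive flows with an odd-pronged singular orbit.

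We answer Question \ref{q:main} for all pseudo-Anosov flows. The role of the space of triples is played by
\[
\Sigma^\pm=\{(x,y)\in\PP\times\PP \mid x\ne y \text{ and } x,y \text{ lie on one leaf of } \F^\pm\},
\]
with the subspace topology. Away from singular leaves, a point of $\Sigma^+$ is a leaf of $\Lambda^+$ together with an ordered pair of leaves of $\Lambda^-$ linked with it.

\begin{THM}\label{main}
Let $\rho:G\to\mathrm{Homeo}(S^1)$ be a faithful action of a torsion-free group preserving each member of a bifoliar pair $(\Lambda^+,\Lambda^-)$.
\begin{enumerate}[(a)]
\item If $G$ acts properly on $\Sigma^+$, then $\rho$ is realized by a flow $\phi(\rho)$ in a (possibly non-compact) aspherical $3$-manifold $M(\rho)$. This flow contracts $\Fa$ in the sense of Definition \ref{def:model}. Conversely, if such a flow exists, then $G$ acts properly on $\Sigma^+$.
\item The following are equivalent.
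\begin{enumerate}[(1)]
\item $\rho$ is realized by a pseudo-Anosov flow in a closed $3$-manifold.
\item $G$ acts properly and cocompactly on $\Sigma^+$ and on $\Sigma^-$.
\item $G$ acts properly on $\Sigma^+$ and on $\Sigma^-$, and $H_3(G;\Z/2)\neq0$.
\end{enumerate}
\item Every pseudo-Anosov flow in a closed $3$-manifold that realizes $\rho$ is orbit equivalent to $\phi(\rho)$.
\end{enumerate}
\end{THM}

Combined with the leafwise orientable case treated in \cite{MT}, this removes transitivity and orientability from the realization part of \cite[Theorem 1.1]{MT}. We use the terminology of that paper.

\begin{cor}\label{cor:MT}
Let a torsion-free group act on a bifoliated plane without horizontal infinite product regions. If the action has the closing property, uniformly hyperbolic fixed points and the finite rectangle condition, then it is realized by a pseudo-Anosov flow in a closed $3$-manifold.
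\end{cor}

\subsection{Construction of the manifold and the flow}

In \cite{BWZ,BFeM}, the orbit over $x\in\PP$ is the positive ray of $\Fa$ at $x$. This is why an orientation is needed. For non-singular planes, Zhao and Zung proposed using unordered pairs instead; see \cite[Section 8]{BWZ}.

We take the space of pairs from these works, but do not build the manifold out of it. We cover $\PP$ by an invariant family of boxes, thought of as local cross-sections of the flow. Properness implies that, with few exceptions, one of any two overlapping boxes is much narrower than the other along $\Fa$. The flow should meet the narrower box first. We define the time between two boxes to be a weighted count of the boxes of intermediate width. The count is modeled on the classical homomorphism to $\Z$ of a two-ended group fixing its ends. It treats regular and singular points alike.

\subsection{Actions that are not realized}

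One would like to deduce properness from the dynamics of individual elements. Barthelm\'e, Frankel and Mann asked whether an Anosov-like action on a plane that is neither trivial nor skew must come from a pseudo-Anosov flow \cite[Question 1]{BFrM}. Since infinite covers of transitive flows can be transitive \cite{BL}, one should allow non-compact manifolds here. The answer is negative even then.

\begin{THM}\label{counter}
There is a faithful action of a finitely generated torsion-free group $G$ on a bifoliated plane such that:
\begin{enumerate}[(a)]
\item the plane has singularities, so it is neither trivial nor skew, and $G$ preserves orientations of both foliations;
\item the action is Anosov-like (in particular it has a dense orbit) and flowable;
\item $G$ is not the fundamental group of any $3$-manifold.
\end{enumerate}
\end{THM}

Thus \cite[Theorem 1.1(a)]{BWZ} needs properness as a hypothesis, which is how it is quoted in \cite{BFeM}. The flowable condition makes each point of $\Sigma^\pm$ isolated in its orbit, but it does not make the quotient Hausdorff.

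The example starts from a blown-up Fuchsian group, following Kova\v{c}evi\'c's construction of M\"obius-like groups \cite{Kov}; see also \cite{Car}. We then take a branched cover of the skew plane. Branched covers of bifoliated planes also appear in \cite{BWZ,MT}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes definitions. Section \ref{sec:flow} proves Theorem \ref{main}(a). Section \ref{sec:char} proves the rest of Theorem \ref{main} and Corollary \ref{cor:MT}. Section \ref{sec:example} proves Theorem \ref{counter}, and Section \ref{sec:questions} lists some questions.

\section{Preliminary}\label{sec:prelim}

\subsection{Bifoliated planes and boxes}

A \emph{bifoliated plane} is a plane $\PP$ with two transverse foliations $\F^\pm$ that have isolated $k$-prong singularities ($k\ge3$), at most one on each leaf. Each leaf is a properly embedded line or $k$-prong, and a leaf of $\Fa$ meets a leaf of $\Fb$ at most once; see \cite{BM}. We write $\F^\pm(x)$ for the leaves through $x$. We fix a Euclidean metric $d$ on $\PP\cong\R^2$. Actions on $\PP$ preserve each foliation.

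A \emph{box} is the image of
\[
\{z\in\mathbb C \mid |\mathrm{Re}\,z^{k/2}|\le1,\ |\mathrm{Im}\,z^{k/2}|\le1\},\qquad k\ge2,
\]
under an embedding that takes the horizontal and vertical foliations to $\Fa$ and $\Fb$. For $k=2$ it is a \emph{rectangle}. For $x$ in a box $B$, the \emph{plaques} of $x$ are $B^\pm(x)=B\cap\F^\pm(x)$. We use two facts.
\begin{enumerate}[(P1)]
\item Plaques are compact and connected, and they meet $\partial B$. The relation $y\in B^\pm(x)$ is closed in $B\times B$, so $B^\pm(x)$ is upper semicontinuous in $x$.
\item Any two points of a leaf lie in the interior of a common box.
\end{enumerate}
For (P1), the horizontal leaves of the model are the fibers of a retraction onto the central vertical leaf. Distinct ones therefore lie in distinct leaves of $\Fa$. For (P2), enlarge the arc between the points to a longer arc, or to a compact $k$-prong if the leaf is singular, and thicken it.

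By (P1), the sets
\[
K^\pm(B,\delta)=\{(x,y)\in\Sigma^\pm\cap(B\times B)\mid d(x,y)\ge\delta\}
\]
are compact. By (P2), their interiors cover $\Sigma^\pm$. So $\Sigma^\pm$ is locally compact and $\sigma$-compact, and a group acting properly on it is countable.

\subsection{Flows and their orbit spaces}

\begin{defn}\label{def:model}
A \emph{model} for an action of $G$ on $\PP$ is a principal $\R$-bundle $\pi:N\to\PP$, with $\R$-action $\phi^t$, together with a proper action of $G$ on $N$ that commutes with $\phi^t$ and covers the action on $\PP$.

The model \emph{contracts $\Fa$} if the following holds. Suppose that $\xi_n$ and $g_n\phi^{t_n}\xi_n$ both converge in $N$, with $t_n\to+\infty$, and let $B$ be a box with $\lim\pi\xi_n\in\Int B$. Then
\[
\diam g_n\big(B^+(\pi\xi_n)\big)\to0.
\]
Contraction of $\Fb$ is defined in the same way. The model \emph{expands} a foliation if its time reversal contracts it.
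\end{defn}

A model is homeomorphic to $\PP\times\R$. If $G$ is torsion-free, it acts freely on $N$. Then $M=N/G$ is an aspherical $3$-manifold with a flow, and $\F^\pm$ give two transverse singular foliations of $M$ saturated by orbits. This is what we mean by a flow \emph{realizing} the action. Note that $M$ is closed if and only if $H_3(G;\Z/2)\ne0$.

We state the usual definition of a topological pseudo-Anosov flow in the universal cover; compare \cite[Section 1.1]{BM}. No differentiability is required.

\begin{defn}\label{def:pA}
Let $\phi$ be a continuous flow without fixed points in a closed $3$-manifold $M$, and let $D$ be the lift to $\w M$ of a Riemannian distance. The flow is \emph{pseudo-Anosov} if:
\begin{enumerate}[(a)]
\item There are transverse singular foliations $\F^s,\F^u$, saturated by orbits. They are locally the product of a box with an orbit segment, and are singular along finitely many closed orbits.
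\item If $\xi,\zeta$ lie on one leaf of $\w\F^s$, then $D(\phi^t\xi,\phi^{h(t)}\zeta)\to0$ as $t\to+\infty$, for some increasing homeomorphism $h$ of $\R$.
\item There is $\epsilon>0$ with the following property. If $\xi,\zeta$ lie on one leaf of $\w\F^s$, and $D(\phi^t\xi,\phi^{h(t)}\zeta)\le\epsilon$ for all $t\le0$ and some increasing homeomorphism $h$, then $\xi,\zeta$ lie on one orbit.
\item Conditions (b) and (c) hold for $\F^u$ with time reversed.
\end{enumerate}
\end{defn}

The orbit space of such a flow is a bifoliated plane, and $\w M$ is a model for the action of $\pi_1(M)$ on it \cite{FM,BM}. When a pseudo-Anosov flow realizes an action, we require $\Fa$ to be its stable foliation and $\Fb$ its unstable foliation.

\subsection{Anosov-like and flowable actions}

The following axioms come from \cite{BFrM}, in the form given in \cite{BWZ}, where (A7) is added.
\begin{enumerate}[(\text{A}1)]
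\item A nontrivial element preserving a leaf fixes exactly one point of it. It contracts one leaf through that point and expands the other.
\item Some orbit is dense.
\item The points with nontrivial stabilizer are dense.
\item Point stabilizers are trivial or infinite cyclic, and are nontrivial at singular points.
\item Two non-separated leaves are preserved by a common nontrivial element.
\item There is no totally ideal quadrilateral, that is, no trivially foliated region whose four sides are complete leaves or faces of singular leaves.
\item Each point of $\Sigma^\pm$ has a neighborhood containing none of its images under nontrivial elements.
\end{enumerate}
An action is \emph{Anosov-like} if it satisfies (A1)--(A6). It is \emph{flowable} if it satisfies (A1), (A4) and (A7).

\section{Realizing a proper action by a flow}\label{sec:flow}

Theorem \ref{main}(a) is the torsion-free case of the following statement.

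\begin{THM}\label{thm:model}
A group $G$ acting on a bifoliated plane acts properly on $\Sigma^+$ if and only if the action has a model that contracts $\Fa$.
\end{THM}

\begin{proof}[Proof of the ``if'' direction]
Suppose that $(x_n,y_n)\to(x,y)$ and $g_n(x_n,y_n)\to(x',y')$ in $\Sigma^+$, with the $g_n$ distinct. Choose convergent lifts $\xi_n$ of $x_n$ and $\eta_n$ of $g_nx_n$, and write $\eta_n=g_n\phi^{t_n}\xi_n$. Since $G$ acts properly on $N$, we have $|t_n|\to\infty$. After passing to a subsequence, and exchanging the two sequences if necessary, $t_n\to+\infty$. Take a box with $x,y$ in its interior. Contraction gives $d(g_nx_n,g_ny_n)\to0$, which contradicts $x'\ne y'$.
\end{proof}

For the rest of this section, $G$ acts properly on $\Sigma^+$.

\subsection{A convergence property}

\begin{LEM}\label{dichotomy}
Let $B,B'$ be boxes, let $C\subset\Int B$ and $C'\subset\Int B'$ be compact, and let $\delta>0$. For all but finitely many $g\in G$, every $x\in C\cap g^{-1}C'$ satisfies
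\[
\diam g\big(B^+(x)\big)<\delta\qquad\text{or}\qquad\diam g^{-1}\big(B'^+(gx)\big)<\delta.
\]
\end{LEM}

\begin{proof}
We may assume that $\delta$ is less than $d(C,\partial B)$ and $d(C',\partial B')$. Suppose that both inequalities fail for $g$ and $x$. Since plaques are connected, there are $a\in B^+(x)$ with $d(ga,gx)=\delta/2$ and $b\in g^{-1}(B'^+(gx))$ with $d(b,x)=\delta/2$. The points $x,a,b$ lie on one leaf and in $B$, and their images lie in $B'$.

Two of these points are at distance at least $\delta/4$ both before and after applying $g$. Indeed, take $x,a$ if $d(x,a)\ge\delta/4$, take $x,b$ if $d(gx,gb)\ge\delta/4$, and take $a,b$ otherwise. So $gK^+(B,\delta/4)$ meets $K^+(B',\delta/4)$. This happens for only finitely many $g$.
\end{proof}

A \emph{return} is a sequence $(g_n,x_n)$ in $G\times\PP$ such that the $g_n$ are distinct and both $x_n$ and $g_nx_n$ converge. Its \emph{inverse} is $(g_n^{-1},g_nx_n)$. It is \emph{collapsing} if $\diam g_n(B^+(x_n))\to0$ for every box $B$ with $\lim x_n\in\Int B$.

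\begin{LEM}\label{returns}
Every return has a subsequence that is collapsing or has collapsing inverse. A return and its inverse are never both collapsing.
\end{LEM}

\begin{proof}
Choose boxes $B_0,B'$ whose interiors contain $\lim x_n$ and $\lim g_nx_n$, respectively. By Lemma \ref{dichotomy}, after passing to a subsequence and possibly inverting, $\diam g_n(B_0^+(x_n))\to0$. Then $g_n^{-1}(B'^+(g_nx_n))$ contains $B_0^+(x_n)$ for large $n$, so its diameter is bounded below. Hence the inverse is not collapsing. For any other box $B$ around $\lim x_n$, Lemma \ref{dichotomy} applied to $B,B'$ now gives $\diam g_n(B^+(x_n))\to0$.
\end{proof}

\subsection{The time between two boxes}

Choose boxes $B_i$ and continuous functions $\psi_i:\PP\to[0,1]$, for $i\in\N$, such that the support $C_i$ of $\psi_i$ lies in $\Int B_i$ and the sets $\{\psi_i>0\}$ cover $\PP$. Let $J=G\times\N$. This is a countable set on which $G$ acts freely by left multiplication. For $j=(g,i)$ put
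\[
B_j=gB_i,\qquad C_j=gC_i,\qquad\psi_j=\psi_i\circ g^{-1},\qquad U_j=\{\psi_j>0\}.
\]
For $x\in C_j\cap C_k$, write $j\preceq_xk$ if $B_j^+(x)\subset B_k^+(x)$. Call the pair $(j,k)$ \emph{regular} if $\{x\mid j\preceq_xk\}$ is open and closed in $C_j\cap C_k$, and \emph{exceptional} otherwise. These notions are $G$-invariant.

For $i\in\N$ and $k,l\in J$, let $E(i;k,l)$ be the set of $j\in G\times\{i\}$ for which at least one of the following holds:
\begin{itemize}
\item $(j,k)$ or $(j,l)$ is exceptional;
\item at some $x\in C_j\cap C_k\cap C_l$, exactly one of $j\preceq_xk$ and $j\preceq_xl$ holds.
\end{itemize}

\begin{LEM}\label{finite}
Each set $E(i;k,l)$ is finite.
\end{LEM}

\begin{proof}
Let $\delta>0$ be less than $d(C_i,\partial B_i)$, $d(C_k,\partial B_k)$ and $d(C_l,\partial B_l)$. By Lemma \ref{dichotomy}, for all but finitely many $j=(g,i)$, each $x\in C_j\cap C_k$ satisfies
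\[
\diam B_j^+(x)<\delta\qquad\text{or}\qquad\diam g^{-1}\big(B_k^+(x)\big)<\delta.
\]
In the first case $j\preceq_xk$. In the second case $B_k^+(x)\subset\Int B_j$, while $B_j^+(x)$ meets $\partial B_j$, so $j\not\preceq_xk$. Both cases are open conditions on $x$, by (P1). Hence $(j,k)$ is regular, and $j\preceq_xk$ is equivalent to $\diam B_j^+(x)<\delta$. The same holds with $l$ in place of $k$.
\end{proof}

Since $J\times J$ is countable, a diagonal argument gives weights $w_i>0$ such that
\begin{equation}\label{weights}
\sum_iw_i\,|E(i;k,l)|<\infty\qquad\text{for all }k,l\in J.
\end{equation}
Put $m_j=w_i\psi_j$ for $j=(g,i)$. Let $\theta_{jk}(x)=1$ if $(j,k)$ is regular, $x\in C_j\cap C_k$ and $j\preceq_xk$. Let $\theta_{jk}(x)=0$ otherwise. Then $\theta_{jk}$ is locally constant on $C_j\cap C_k$, so $m_j\theta_{jk}$ is continuous on $U_k$. Define
\[
\tau_{kl}=\sum_{j\in J}m_j(\theta_{jk}-\theta_{jl})\qquad\text{on }U_k\cap U_l.
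\]
Only indices in $\bigcup_iE(i;k,l)$ contribute. By \eqref{weights}, the series converges absolutely and uniformly. Thus $\tau_{kl}$ is continuous, and
\[
\tau_{kl}+\tau_{ll'}=\tau_{kl'},\qquad\tau_{gk,gl}(gx)=\tau_{kl}(x).
\]
We also define the total weights before and after $k$:
\[
a_k=\sum_jm_j\theta_{jk},\qquad b_k=\sum_jm_j(1-\theta_{jk}).
\]
These are lower semicontinuous functions $U_k\to[0,\infty]$ with $a_k+b_k>0$. On $U_k\cap U_l$ we have $a_l=a_k-\tau_{kl}$ and $b_l=b_k+\tau_{kl}$.

\begin{cons}\label{cons}
Glue the sets $U_k\times\R$, for $k\in J$, by
\[
(x,t)_k=(x,t+\tau_{kl}(x))_l.
\]
The result is a principal $\R$-bundle over $\PP$, on which $G$ acts by $g(x,t)_k=(gx,t)_{gk}$. Let
\[
N=\{(x,t)_k\mid-a_k(x)<t<b_k(x)\},
\]
and let $\pi:N\to\PP$ be the projection.
\end{cons}

The inequalities do not depend on the chart. The set $N$ is open and $G$-invariant, and it meets each fiber in a nonempty interval. We order these intervals by $t$.

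\subsection{Properness and contraction}

\begin{LEM}\label{key}
Let $(g_n,x_n)$ be a collapsing return. Let $\xi_n,\eta_n$ be sequences converging in $N$, with $\pi\xi_n=x_n$ and $\pi\eta_n=g_nx_n$. Then $g_n\xi_n<\eta_n$ for large $n$.
\end{LEM}

\begin{proof}
Write $\xi_n=(x_n,t_n)_k\to(x,t)_k$ and $\eta_n=(y_n,s_n)_l\to(y,s)_l$. Put $k_n=g_nk$. Then
\[
g_n\xi_n=\big(y_n,\ t_n-\tau_{lk_n}(y_n)\big)_l.
\]
Since $t-s<b_k(x)+a_l(y)$, it suffices to prove
\begin{equation}\label{liminf}
\liminf_n\tau_{lk_n}(y_n)\ge a_l(y)+b_k(x).
\end{equation}
The plaques $B^+_{k_n}(y_n)$ shrink to $y$, so $k_n\preceq_{y_n}l$ for large $n$. For a fixed $j$, the plaques of $B_j$ through $C_j$ have diameter bounded below, so
\begin{equation}\label{fixedj}
\theta_{jk_n}(y_n)=0\qquad\text{for large }n.
\end{equation}

Consider first the negative terms of $\tau_{lk_n}(y_n)=\sum_jm_j(\theta_{jl}-\theta_{jk_n})(y_n)$. For large $n$, such a term has $j\preceq_{y_n}k_n\preceq_{y_n}l$ and $\theta_{jl}(y_n)=0$. So $(j,l)$ is exceptional. These indices have finite total weight by \eqref{weights}, and each contributes for only finitely many $n$ by \eqref{fixedj}. Hence the sum of the negative terms tends to $0$.

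Next take finite sets
\[
F\subset\{j\mid y\in U_j,\ \theta_{jl}(y)=1\},\qquad F'\subset\{j\mid x\in U_j,\ \theta_{jk}(x)=0\},
\]
and let $n$ be large. By \eqref{fixedj}, each $j\in F$ contributes $m_j(y_n)$.

Let $j\in F'$. Then $\theta_{g_nj,k_n}(y_n)=\theta_{jk}(x_n)=0$. The pair $(g_nj,l)$ is regular by Lemma \ref{finite}, and $g_nj\preceq_{y_n}l$ because the return is collapsing. So the index $g_nj$ contributes $m_j(x_n)$.

Finally, $F$ and $g_nF'$ are disjoint, since the $g_n$ are distinct and $G$ acts freely on $J$. The left side of \eqref{liminf} is therefore at least $\sum_Fm_j(y)+\sum_{F'}m_j(x)$. Taking the supremum over $F$ and $F'$ proves \eqref{liminf}.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{thm:model}]
Suppose that $\xi_n$ and $g_n\xi_n$ converge in $N$, with the $g_n$ distinct. By Lemma \ref{returns} we may assume that $(g_n,\pi\xi_n)$ is collapsing. Lemma \ref{key} then gives $g_n\xi_n<g_n\xi_n$, which is absurd. So $G$ acts properly on $N$.

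The intervals may be bounded, so we rescale time. Let $r(\xi)$ be the minimum of $1$ and the distance from $\xi$ to the ends of its interval. This function is positive, $G$-invariant and lower semicontinuous. Since $N/G$ is paracompact and Hausdorff, there is a continuous invariant function $r_0$ with $0<r_0\le r$. The integral of $dt/r_0$ diverges at both ends of every interval. Using it as time makes $N$ a principal $\R$-bundle whose flow $\phi^t$ commutes with $G$. So $N$ is a model.

Suppose that $N$ does not contract $\Fa$. Then there are convergent sequences $\xi_n$ and $\eta_n=g_n\phi^{t_n}\xi_n$, with $t_n\to+\infty$, and a box $B$ around $\lim\pi\xi_n$ for which $\diam g_n(B^+(\pi\xi_n))$ is bounded below. No element occurs infinitely often among the $g_n$, because $\phi^{t_n}\xi_n$ leaves every compact set. By Lemma \ref{returns}, a subsequence of $(g_n^{-1},\pi\eta_n)$ is collapsing. Lemma \ref{key} gives $\phi^{t_n}\xi_n=g_n^{-1}\eta_n<\xi_n$, a contradiction.
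\end{proof}

For torsion-free $G$ we set $M(\rho)=N/G$, and let $\phi(\rho)$ be the induced flow.

\begin{rmk}
Suppose also that (A1) and (A4) hold. A point $p$ with nontrivial stabilizer gives a closed orbit of $\phi(\rho)$, so $Gp$ is closed and discrete. By (A1), a leaf then contains at most one such point. Hence each leaf in $M(\rho)$ that is not simply connected is the mapping torus of the first return map of a closed orbit. This map contracts $\Fa(p)$, and so it expands $\Fb(p)$. Thus $\phi(\rho)$ is a reduced pseudo-Anosov flow in the sense of \cite{BWZ}, once that notion is extended to allow non-orientability and infinitely many singular orbits.
\end{rmk}

\section{Characterization of the pseudo-Anosov flows}\label{sec:char}

In this section $G$ is torsion-free. A model $N$ is \emph{cocompact} if $N/G$ is compact.

\subsection{Compactness and uniqueness}

Let $Z$ be a locally compact, second countable Hausdorff space with a proper $G$-action, and let $N$ be a model. Every continuous equivariant map $p:Z\to\PP$ has a continuous equivariant lift $Z\to N$. Indeed, $p^*N/G$ is a principal $\R$-bundle over the paracompact space $Z/G$, so it has a section.

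\begin{LEM}\label{compact}
If $N$ contracts $\Fa$ and $G$ acts cocompactly on $\Sigma^+$, then $N$ is cocompact.
\end{LEM}

\begin{proof}
By Theorem \ref{thm:model}, $G$ acts properly on $\Sigma^+$. Let $\Phi:\Sigma^+\to N$ be an equivariant lift of $(x,y)\mapsto x$. It suffices to show that $\Phi$ is onto.

Fix $\xi\in N$ and an open ray of $\Fa$ starting at $x=\pi\xi$. Let $y_n$ tend to one end of this ray, and write $\Phi(x,y_n)=\phi^{t_n}\xi$. After passing to a subsequence, there are distinct $g_n$ with $g_n(x,y_n)\to(x',y')\in\Sigma^+$. Then $g_n\phi^{t_n}\xi$ converges, so we may assume that $t_n\to\pm\infty$.

If $y_n\to x$, then $t_n\to-\infty$, since otherwise contraction gives $x'=y'$. If $y_n$ leaves every compact set, then $t_n\to+\infty$. Otherwise contraction, applied to $g_n^{-1}$ and a box around $x'$ and $y'$, gives $d(x,y_n)\to0$. The ray is connected, so the image of $\Phi$ contains $\pi^{-1}(x)$.
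\end{proof}

The next lemma is a form of Barbot's uniqueness theorem \cite{Bar}. Its proof is the classical averaging argument.

\begin{LEM}\label{unique}
Let $N,N'$ be models for the same action, with $N$ cocompact. Then there is an equivariant homeomorphism $N\to N'$ over the identity of $\PP$. It is increasing on all orbits or decreasing on all orbits, and it changes time by a bounded factor. If both models contract $\Fa$, it is increasing.
\end{LEM}

\begin{proof}
Let $\Phi:N\to N'$ be an equivariant lift of $\pi$, and write $\Phi(\phi^t\xi)=\phi'^{\,c(\xi,t)}\Phi(\xi)$. The function $c$ is continuous and $G$-invariant, and $c(\xi,s+t)=c(\xi,s)+c(\phi^s\xi,t)$.

Choose a compact set $K$ with $GK=N$. Suppose that $\xi\in K$, $\phi^t\xi\in gK$ and $c(\xi,t)=0$. Then $g\Phi(K)$ meets $\Phi(K)$. So $g$ lies in a fixed finite set, and $t$ is bounded. Thus for some $T>0$ the function $c(\cdot,T)$ never vanishes. It has constant sign, and its absolute value lies between two positive constants.

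Put $\Psi(\xi)=\phi'^{\,u(\xi)}\Phi(\xi)$, where $u(\xi)=\frac1T\int_0^Tc(\xi,s)\,ds$. Then $\Psi(\phi^t\xi)=\phi'^{\,v(t)}\Phi(\xi)$, where
\[
v(t)=\frac1T\int_t^{t+T}c(\xi,s)\,ds,\qquad v'(t)=\frac{c(\phi^t\xi,T)}T.
\]
So $\Psi$ is the required homeomorphism.

If both models contract $\Fa$ and $\Psi$ is decreasing, then $N$ both contracts and expands $\Fa$. By cocompactness there is a convergent sequence $g_n\phi^{t_n}\xi$ with $t_n\to+\infty$. It gives a collapsing return with collapsing inverse, contrary to Lemma \ref{returns}.
\end{proof}

\subsection{Convergence and divergence of orbits}

Let $N$ be a cocompact model. Give $N/G$ a smooth structure and a Riemannian metric, and let $D$ be the lifted distance. The function
\[
\sigma(\xi,y)=D\big(\xi,\pi^{-1}(y)\big)
\]
on $N\times\PP$ is continuous and $G$-invariant. It lets us compare orbits without choosing reparametrizations.

\begin{LEM}\label{interp}
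For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $I$ be $[0,\infty)$ or $(-\infty,0]$, and suppose that $\sigma(\phi^t\xi,\pi\zeta)\le\delta$ on $I$. Then there is an increasing homeomorphism $h$ of $\R$ with $D(\phi^t\xi,\phi^{h(t)}\zeta)\le\epsilon$ on $I$. If the first quantity tends to $0$ at the infinite end of $I$, so does the second.
\end{LEM}

\begin{proof}
For $n\in I\cap\Z$, choose $h(n)$ so that $\phi^{h(n)}\zeta$ is nearest to $\phi^n\xi$. By cocompactness, the flow is uniformly continuous for bounded times. Also, smallness of $D(\eta,\phi^s\eta)$ forces $|s|$ to be small, uniformly in $\eta$. Hence $h(n+1)-h(n)$ is close to $1$, with an error that tends to $0$ with the values of $\sigma$ at times $n$ and $n+1$. Interpolate linearly, and extend $h$ to $\R$.
\end{proof}

Call $x,y\in\PP$ \emph{forward asymptotic} if $\sigma(\phi^t\xi,y)\to0$ as $t\to+\infty$, where $\pi\xi=x$. By Lemma \ref{interp}, this is an equivalence relation. Put
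\[
X=\{(\xi,y)\mid y\in\Fa(\pi\xi)\},\qquad X_r=X\cap\{\sigma\le r\}.
\]
By cocompactness there is $\epsilon_0>0$ such that every closed $D$-ball of radius $2\epsilon_0$ projects into the interior of a box. For $r\le\epsilon_0$, (P1) shows that $X_r$ is closed in $N\times\PP$. So $G$ acts cocompactly on $X_r$.

\begin{prop}\label{metric}
For a cocompact model, the following are equivalent.
\begin{enumerate}[(i)]
\item $N$ contracts $\Fa$.
\item $\sigma(\phi^t\xi,y)\to0$ as $t\to+\infty$, uniformly on compact subsets of $X$.
\item There is $\epsilon>0$ such that, if $(\xi,y)\in X$ and $\sigma(\phi^t\xi,y)\le\epsilon$ for all $t\le0$, then $y=\pi\xi$.
\end{enumerate}
These conditions imply that $G$ acts cocompactly on $\Sigma^+$.
\end{prop}

\begin{proof}
(i)$\Leftrightarrow$(ii). Suppose that $(\xi_n,y_n)$ converges in $X$, that $t_n\to+\infty$, and that $g_n\phi^{t_n}\xi_n\to\eta$. By invariance, $\sigma(\phi^{t_n}\xi_n,y_n)\to0$ if and only if $g_ny_n\to\pi\eta$. By cocompactness, (ii) says that the first statement holds for all such sequences. By (P1) and (P2), (i) says that the second does.

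(ii)$\Rightarrow$(iii). The convergence in (ii) is uniform on $X_{\epsilon_0}$. So if $(\phi^{-t}\xi,y)\in X_{\epsilon_0}$ for all $t\ge0$, then $\sigma(\xi,y)=0$. Thus (iii) holds with $\epsilon=\epsilon_0$.

(iii)$\Rightarrow$(ii). Fix $0<r\le\min(\epsilon,\epsilon_0)$. We claim that there is $\delta>0$ such that
\begin{equation}\label{stable}
(\xi,y)\in X_\delta\quad\Longrightarrow\quad\sigma(\phi^t\xi,y)<r\ \text{ for all }t\ge0.
\end{equation}
Otherwise, take $(\xi_n,y_n)\in X_{1/n}$ for which $\sigma(\phi^t\xi_n,y_n)$ reaches $r$, and let $t_n>0$ be the first such time. Uniform continuity gives $t_n\to\infty$. After translating by $G$ and passing to a subsequence, $(\phi^{t_n}\xi_n,y_n)\to(\eta,y)\in X_r$. Then $\sigma(\eta,y)=r$, and $\sigma(\phi^t\eta,y)\le r$ for all $t\le0$. This contradicts (iii), and proves the claim.

Next, $\sigma(\phi^t\xi,y)\to0$ for each $(\xi,y)\in X_\delta$. If not, translates of its forward orbit accumulate at a point of $X_r$ with $\sigma>0$ whose whole orbit stays in $X_r$. This again contradicts (iii). So the classes of forward asymptotic points are open in each leaf of $\Fa$. Leaves are connected, so $\sigma(\phi^t\xi,y)\to0$ on all of $X$.

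In particular, each point of $X$ has a neighborhood that flows into $X_\delta$ at some common time. Cover a compact set by finitely many such neighborhoods and apply \eqref{stable}. Since $r$ can be arbitrarily small, (ii) follows.

For the last assertion, let $(x,y)\in\Sigma^+$ and $\pi\xi=x$. The function $\sigma(\phi^t\xi,y)$ tends to $0$ at $+\infty$. It exceeds $\epsilon_0$ somewhere, by (iii) with $\epsilon=\epsilon_0$. Hence $(\xi,y)\mapsto(\pi\xi,y)$ maps the cocompact set $X\cap\{\sigma=\epsilon_0\}$ onto $\Sigma^+$.
\end{proof}

\begin{LEM}\label{notboth}
A cocompact model cannot contract both $\Fa$ and $\Fb$.
\end{LEM}

\begin{proof}
Suppose that it does. We first find a closed orbit in $N/G$. The singular set of $\PP$ is closed, discrete and invariant, so any singular point gives one. If there is no singular point, take a recurrent orbit, so that $g_n\phi^{t_n}\xi\to\xi$ with $t_n\to+\infty$. Let $B$ be a rectangle with $x=\pi\xi$ in its interior. For large $n$ we have $g_n\neq1$, and $g_n$ maps both plaques $B^\pm(x)$ into $B$. Each point of $B$ is the unique intersection of two leaves crossing these plaques, so $g_nB\subset B$. By Brouwer's theorem $g_n$ fixes a point, which gives a closed orbit.

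Any two points of $\PP$ are joined by a finite chain of leaf segments. By Proposition \ref{metric}, applied to both foliations, they are forward asymptotic. But distinct lifts of a closed orbit are a positive distance apart. So our closed orbit has only one lift, and $G$ is cyclic. This contradicts $H_3(G;\Z/2)\ne0$.
\end{proof}

\subsection{Proofs of the characterization and its corollary}

\begin{proof}[The proof of Theorem \ref{main}(b) and (c)]
(1)$\Rightarrow$(2). The universal cover is a cocompact model. Definition \ref{def:pA}(c) and Lemma \ref{interp} give condition (iii) of Proposition \ref{metric}. So the model contracts $\Fa$, and $G$ acts cocompactly on $\Sigma^+$. It acts properly by Theorem \ref{thm:model}. Reversing time gives the same conclusions for $\Sigma^-$.

(2)$\Rightarrow$(3). By Lemma \ref{compact}, the aspherical manifold $M(\rho)$ is closed.

(3)$\Rightarrow$(1). Theorem \ref{thm:model} gives a model $N^+$ contracting $\Fa$. Exchanging the foliations, it also gives a model $N^-$ contracting $\Fb$. Both are cocompact, since $H_3(G;\Z/2)\ne0$. Lemma \ref{unique} identifies them, and by Lemma \ref{notboth} the identification reverses time. So $N^+$ contracts $\Fa$ and expands $\Fb$.

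The singular orbits form a compact $1$-manifold in $N^+/G$, so Definition \ref{def:pA}(a) holds. Conditions (b)--(d) follow from Proposition \ref{metric} and Lemma \ref{interp}. Thus $\phi(\rho)$ is pseudo-Anosov.

For part (c), we saw above that the universal cover of the given flow is a cocompact model contracting $\Fa$. Lemma \ref{unique} gives the orbit equivalence.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:MT}]
We use two results of Mann and Taylor. The corollary holds when the group preserves leafwise orientations \cite[Theorem 1.2]{MT}. The three conditions pass to lifted actions on covers branched over singular points, and to subgroups of finite index \cite[Section 2.2]{MT}.

Put a cone point of order two at each odd-pronged singularity of $\PP$. Let $\widehat\PP$ be the universal orbifold cover, and $\widehat G$ the group of all lifts of elements of $G$. The foliations of $\widehat\PP$ are orientable. It has no horizontal infinite product region, since one would project to such a region of $\PP$.

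Let $G_0<\widehat G$ be the finite-index subgroup preserving both orientations. A nontrivial torsion element of $\widehat G$ is a half-turn about a $2k$-prong with $k$ odd, and it reverses the leafwise orientations. So $G_0$ is torsion-free. By the quoted results, its action is realized by a pseudo-Anosov flow in a closed manifold. By Theorem \ref{main}(b), $G_0$, and hence $\widehat G$, acts properly on $\Sigma^\pm(\widehat\PP)$.

Let $B,B'$ be boxes of $\PP$. Components $\widehat B,\widehat B'$ of their preimages are boxes. Suppose that $g\in G$ maps a pair in $K^\pm(B,\delta)$ into $K^\pm(B',\delta)$. Lift the leaf segment joining this pair to $\widehat B$. Some lift of $g$ carries the lifted segment into $\widehat B'$. Before and after, its endpoints are at distance bounded below in terms of $\delta$ and the boxes. So there are only finitely many such $g$, and $G$ acts properly on $\Sigma^\pm$.

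Finally, a model $N$ for $G$ pulls back to a model $\widehat N$ for $G_0$. The manifold $\widehat N/G_0$ is closed, since $H_3(G_0;\Z/2)\neq0$, and it maps onto $N/G$. So $N/G$ is closed, and condition (3) of Theorem \ref{main}(b) holds.
\end{proof}

\section{An Anosov-like action that is not realized}\label{sec:example}

\subsection{A group of circle homeomorphisms}

Let $S^1=\R/\Z$, with closed arcs $U=[0,\frac12]$ and $V=[\frac12,1]$.

Let $A$ be the fundamental group of a closed orientable hyperbolic surface. Choose $o\in\partial\mathbb H^2$ with trivial stabilizer, and blow up each point of its orbit to an arc. This gives an action of $A$ on $S^1$ and a monotone equivariant map $q:S^1\to\partial\mathbb H^2$. Choose the coordinate on $S^1$ so that $q^{-1}(o)=U$, each $a\in A$ is affine on $U$, and the arcs $aU$ have total length one. These arcs are pairwise disjoint, and they are the only nontrivial fibers of $q$.

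Let $H=\langle\gamma,r\rangle$ be the infinite dihedral group acting on $\R\mathrm P^1$ by $\gamma(x)=2x$ and $r(x)=-1/x$. The translates of $[1,2]$ tile the complement of $\{0,\infty\}$. Identify $\R\mathrm P^1$ with $S^1$ so that $[1,2]$ becomes $V$ and each $h\in H$ is affine on $V$. The arcs $hV$ have disjoint interiors and total length one.

We obtain an orientation-preserving action of $\Gamma_0=A*H$. For nontrivial $a\in A$ and $h\in H$,
\[
aU\subset\Int V,\qquad hV\subset U,
\]
and the slopes of $a|_U$ and $h|_V$ are at most some fixed $\kappa<1$.

For a reduced word $g$ with $n\ge1$ letters, put $I_g=gU$ if the last letter is in $A$, and $I_g=gV$ otherwise. By induction on $n$, the arcs $I_g$ for words with $n$ letters have disjoint interiors, total length one, and length at most $\kappa^n$. Also $I_g\subset I_{g_1}$ for each nonempty prefix $g_1$ of $g$. Consequently:
\begin{itemize}
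\item every open arc contains a translate of $U$ and a translate of $V$;
\item for each $\epsilon>0$, only finitely many $I_g$ have length at least $\epsilon$;
\item every $\Gamma_0$-translate of $\partial U$ lies in a single arc $aU$, with $a\in A$.
\end{itemize}

\begin{LEM}\label{circle}
\begin{enumerate}[(a)]
\item A nontrivial element of $\Gamma_0$ has either no fixed point or exactly two, one attracting and one repelling.
\item These pairs of fixed points are dense in $S^1\times S^1$.
\item If $u_1,u_2,u_3$ are distinct and $g_nu_i\to u_i$ for each $i$, then $g_n=1$ for large $n$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) This is clear in $H$. It holds in $A$ because no fixed point was blown up. Any element not conjugate into a factor is conjugate to a reduced word $g=a_1h_1\cdots a_kh_k$. Then $g$ is an affine contraction of $V$ into $\Int V$, and $g^{-1}$ is an affine contraction of $U$ into $\Int U$.

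(b) Let $I,I'$ be open arcs with disjoint closures. Choose $g,g'$ with $gV\subset I$ and $g'U\subset I'$. Then $f=gg'^{-1}$ maps $S^1- I'$ into $I$, and $f^{-1}$ maps $S^1- I$ into $I'$. So $f$ is nontrivial and has a fixed point in each arc.

(c) Suppose not. By (a), we may assume that the $g_n$ are distinct. Let $\epsilon$ be half the least distance between the $u_i$. Let $F$ be the finite set consisting of $1$ and all $g$ with $|I_g|\ge\epsilon$.

If a reduced word is split as $g=g'g''$ with both parts nonempty, then $g$ maps the complement of $I_{g''^{-1}}$ into $I_{g'}$. If both arcs are shorter than $\epsilon$, two of the points $gu_i$ are within $\epsilon$ of each other. So for large $n$, every splitting of $g_n$ has $g'\in F$ or $g''^{-1}\in F$. Take the longest prefix of $g_n$ in $F$, and pass to a subsequence. We get $g_n=fs_nf'$, with $f,f'$ fixed and the $s_n$ distinct elements of one free factor.

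Put $v_i=f'u_i$ and $v_i'=f^{-1}u_i$, so that $s_nv_i\to v_i'$. Since $H$ acts properly on distinct triples, $s_n\in A$. No two $v_i$ lie in one arc $aU$, because $|s_naU|\to0$. So the points $q(v_i)$ are distinct.

As $A$ acts properly on distinct triples of $\partial\mathbb H^2$, two of the $q(v_i')$ coincide. Say $v_1',v_2'\in aU$. For each $i$, the point $s_nv_i$ lies in $aU$ for at most one $n$, since $o$ has trivial stabilizer. Hence $\{v_1',v_2'\}=a\,\partial U$. Then $\{v_1,v_2\}=f'fa\,\partial U$ lies in a single arc $a'U$, a contradiction.
\end{proof}

\subsection{A branched cover of the skew plane}

Let $Y\subset U$ be the closed arc bounded by the fixed points of $\gamma$. The complementary closed arc is $rY$. Put $\Delta=A*\langle\gamma\rangle$. The kernel of the map $\Gamma_0\to\Z/2$ that kills $\Delta$ but not $r$ is
\[
\Gamma=\Delta*_{\langle\gamma\rangle}r\Delta r.
\]
Let $T$ be the Bass--Serre tree of this splitting. Call the vertices in $\Gamma/\Delta$ \emph{black} and the others \emph{white}. The edge $g\langle\gamma\rangle$ has \emph{chord} $g\,\partial Y$. Its \emph{shadow} is $gY$ when it is oriented from black to white, and $grY$ when it is oriented the other way. We record two properties.

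\emph{Distinct edges leaving a vertex have disjoint shadows.} Indeed, each nontrivial coset in $\Delta/\langle\gamma\rangle$ contains a reduced word $g$ ending in $A$. Then $gY\subset I_g\subset\gamma^nV$ for some $n$, and this arc misses $Y$. Applying $r$ gives the claim for white vertices. It follows that, along a geodesic of $T$, each shadow lies in the interior of the previous one. In particular, distinct edges have disjoint chords.

\emph{For each $\epsilon>0$, only finitely many edges have both shadows longer than $\epsilon$.} Indeed, the edges correspond to the cosets in $\Gamma/\langle\gamma\rangle=\Gamma_0/H$. Each nontrivial coset contains a reduced word $g$ ending in $A$, and one of the two shadows is then $gY\subset I_g$.

Let $\PP_0=\{(u,w)\in\R^2\mid u<w<u+1\}$ be the skew plane, with its horizontal and vertical foliations. The group $\w\Gamma$ of all lifts of elements of $\Gamma$ to $\R$ acts diagonally on $\PP_0$. It is torsion-free, and it contains the unit translation $z$ as a central element. For $p=(u,w)$, let $\bar p\subset S^1$ be the image of $\{u,w\}$. Put
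\[
\Omega=\{p\in\PP_0\mid\bar p\text{ is the chord of an edge}\}.
\]
By the two properties above, $\Omega$ is closed and discrete, and it meets each leaf at most once. For a vertex $v$ of $T$, put
\[
O_v=\{p\in\PP_0\mid\bar p\text{ is not contained in the shadow of any edge leaving }v\}.
\]

\begin{LEM}\label{cover}
\begin{enumerate}[(a)]
\item Each $O_v$ is open and contractible, and $\bigcup_vO_v=\PP_0-\Omega$.
\item If $v'$ lies between $v$ and $v''$ in $T$, then $O_v\cap O_{v''}\subset O_{v'}$.
\item Let $e$ be an edge with vertices $v,v'$. Then $O_v\cap O_{v'}$ consists of those $p$ for which $\bar p$ meets the interiors of both shadows of $e$. If $\bar p_0$ is the chord of $e$, then $O_v\cup O_{v'}$ contains a punctured neighborhood of $p_0$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) The shadows $S$ of the edges leaving $v$ are disjoint. So the closed sets $\{p\mid\bar p\subset S\}$ form a locally finite family, and $O_v$ is open. It meets each vertical leaf in a nonempty interval, so it is contractible. It misses $\Omega$, because each chord lies in one of these shadows.

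Let $p\notin\Omega$. Starting at any vertex, keep crossing an edge whose shadow contains $\bar p$. This walk never backtracks, since $\bar p$ is not a chord. Its forward shadows all contain $\bar p$, and its backward shadows increase. So both have length bounded below, and the walk stops at a vertex $v$ with $p\in O_v$.

(b) An edge leaving $v'$ points away from $v$ or from $v''$. Its shadow is then contained in the shadow of an edge leaving that vertex.

(c) If $\bar p$ meets the interiors of both shadows of $e$, then it lies in no shadow at $v$ or $v'$, by disjointness. Otherwise it lies in a shadow of $e$. This proves the first assertion.

For $p$ near $p_0$, local finiteness shows that $\bar p$ lies in no shadow at $v$ or $v'$, except possibly those of $e$. If $p\ne p_0$, it does not lie in both of those.
\end{proof}

For a black vertex $v$ and an adjacent white vertex $v'$, define $c_{vv'}=c_{v'v}:O_v\cap O_{v'}\to\Z/2$ as follows. Its value at $(u,w)$ is $1$ if $u$ projects into the shadow of the edge from $v$ to $v'$, and $0$ otherwise. For any two vertices, define $c_{vv'}$ by summing along the geodesic between them. This makes sense by Lemma \ref{cover}(b), and gives a locally constant, $\w\Gamma$-invariant cocycle.

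Glue the \emph{sheets} $O_v\times\{i\}$, for $i\in\Z/2$, by this cocycle. We get a double cover of $\PP_0-\Omega$, on which $\w\Gamma$ acts by $g(p,i)_v=(gp,i)_{gv}$. By Lemma \ref{cover}(c), a small loop around a point of $\Omega$ passes from $O_v$ to $O_{v'}$ through a quadrant where $c_{vv'}=1$, and returns through one where $c_{vv'}=0$. So the cover extends to a connected double cover $\PP_1\to\PP_0$, branched at every point of $\Omega$.

\begin{cons}
Let $\PP$ be the universal cover of the surface $\PP_1$, with the pulled-back foliations. Let $G$ be the group of all lifts to $\PP$ of the homeomorphisms of $\PP_1$ given by $\w\Gamma$. Let $\varpi:\PP\to\PP_0$ be the projection.
\end{cons}

The surface $\PP$ is a bifoliated plane whose singularities are $4$-prongs, located at $\varpi^{-1}(\Omega)$. Each regular leaf, and each face of a singular leaf, maps homeomorphically onto a leaf of $\PP_0$. There is an exact sequence
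\[
1\to\Pi\to G\to\w\Gamma\to1,
\]
where $\Pi=\pi_1(\PP_1)$ is a free group acting freely and properly on $\PP$. So $G$ is torsion-free. It preserves the leafwise orientations pulled back from $\PP_0$. This proves Theorem \ref{counter}(a).

\subsection{Verification of the axioms}

\begin{proof}[The proof of Theorem \ref{counter}(b)]
(A1) Let $g\ne1$ preserve a leaf. An element of $\Pi$ preserving a leaf would fix a point of it, so the image $g_0$ of $g$ in $\w\Gamma$ is nontrivial. It fixes a point of $\R$. By Lemma \ref{circle}(a), its fixed points in $\R$ are alternately attracting and repelling, with two in each period. So $g_0$ satisfies (A1) in $\PP_0$, and this property lifts to $g$.

(A3) and (A4). The stabilizer of $x$ embeds in the stabilizer of $\varpi(x)=(u,w)$. The latter acts freely on the interval between $u$ and $w$, so it is abelian by H\"older's theorem. It embeds in $A*H$, whose torsion-free abelian subgroups are cyclic.

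Conversely, suppose that $g_0\in\w\Gamma-\{1\}$ fixes $\varpi(x)$. Then $g_0^2$ fixes the image of $x$ in $\PP_1$, and has a lift fixing $x$. This applies to singular points. By Lemma \ref{circle}(b), it also applies to a dense set of points.

(A2) By Baire's theorem, it suffices to show that every nonempty invariant open set $O$ is dense. Otherwise let $O'=\PP-\overline O$. Since the regular points form a connected dense set, the interior of some rectangle meets both $O$ and $O'$. In it, choose $p\in O$ and $p'\in O'$ with nontrivial stabilizers. By (A1), $\Fa(p)\subset O$ and $\Fb(p')\subset O'$. But these leaves intersect.

(A5) We show that there are no non-separated leaves. Two such leaves contain points $x,y$ that are limits of points $x_n,y_n$ on common regular leaves. Then $\varpi(x)$ and $\varpi(y)$ lie on one leaf of $\PP_0$. Take a thin coordinate rectangle $R$ around the segment joining them, with at most one point of $\Omega$ inside and none on its boundary. Each component of $\varpi^{-1}(R)$ is a box. For large $n$, the segment from $x_n$ to $y_n$ projects into $R$. So $x$ and $y$ lie in the same box, and by (P1) they lie on the same leaf.

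(A6) The two horizontal sides of a totally ideal quadrilateral would project onto distinct horizontal leaves of $\PP_0$ meeting the same vertical leaves. There is no such pair.

(A7) Let $x\ne y$ lie on one leaf, and suppose that $g_nx\to x$ and $g_ny\to y$. If $\varpi(x)\ne\varpi(y)$, their coordinates give three distinct points of $S^1$. By Lemma \ref{circle}(c), the image of $g_n$ in $\w\Gamma$ is eventually a power of $z$, and hence eventually trivial. Then $g_n\in\Pi$, so $g_n=1$ for large $n$.

If $\varpi(x)=\varpi(y)$, the segment from $x$ to $y$ has a singular point $p$ in its interior. Take a box with $x,y$ in its interior. For large $n$ it contains $g_nx$ and $g_ny$, and hence $g_np$. So $g_np=p$. The stabilizer of $p$ is generated by a contraction of the leaf, so $g_nx\to x$ forces $g_n=1$ for large $n$.
\end{proof}

\subsection{The group}

Let $v,v'$ be the vertices of the base edge of $T$. Their stabilizers $\w\Gamma_v,\w\Gamma_{v'}$ are finitely generated, and together they generate $\w\Gamma$. Choose a lift to $\PP$ of each of the four sheets over $O_v$ and $O_{v'}$. Each sheet is simply connected and invariant under its vertex group. So every element of the vertex group has a unique lift preserving the chosen lift of the sheet. This gives four subgroups of $G$, each isomorphic to a vertex group.

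\begin{LEM}
$G$ is finitely generated.
\end{LEM}

\begin{proof}
By Lemma \ref{cover}(c), $O_v\cap O_{v'}$ has two components modulo $z$. So the overlaps of the four sheets have four components modulo $z$. For a representative of each, choose an element of $\Pi$ that makes the two chosen lifts agree over it. Let $G_1$ be generated by these four elements and the four subgroups above, and put $\Pi_1=G_1\cap\Pi$.

The group $G_1/\Pi_1=\w\Gamma$ acts on the cover $\PP/\Pi_1$ of $\PP_1$. The chosen lifts give sections of this cover over the four sheets, equivariant under the vertex groups. Extend them equivariantly to all sheets. By the choice of $G_1$, sections belonging to adjacent vertices agree on overlaps. By Lemma \ref{cover}(b), all of them agree on overlaps.

So the connected cover $\PP/\Pi_1\to\PP_1$ has a section away from a closed discrete set, and it has degree one. Thus $\Pi_1=\Pi$ and $G_1=G$.
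\end{proof}

\begin{proof}[The proof of Theorem \ref{counter}(c)]
The group $G$ contains a copy of $\w\Gamma_v$, which is a central extension of $A*\Z$ by $\Z$. The preimage $\w A$ of $A$ has infinite index in $\w\Gamma_v$. It is the fundamental group of a circle bundle over a closed hyperbolic surface, so $H_3(\w A;\Z/2)\ne0$.

Suppose that $G$ is a $3$-manifold group. Then so is $\w\Gamma_v$. By Scott's core theorem \cite{Sco}, a finitely generated $3$-manifold group is the fundamental group of a compact $3$-manifold. So a subgroup of index at most two in $\w\Gamma_v$ is $\pi_1(W)$, where $W$ is compact and orientable, without spheres in its boundary.

This group is infinite, is not cyclic and has nontrivial center. It is therefore not a nontrivial free product, and the sphere theorem shows that $W$ is aspherical. The cover of $W$ corresponding to $\w A\cap\pi_1(W)$ is then a non-compact $3$-manifold with $H_3(\,\cdot\,;\Z/2)\ne0$. This is impossible.
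\end{proof}

\begin{rmk}
The gap between (A7) and properness is already visible in the action of $\w A$ on $\PP_0$, which is flowable by the arguments above. If it were proper on $\Sigma^+$, it would have a model. That model would be cocompact, since $H_3(\w A;\Z/2)\ne0$. But $\w A$ is not cocompact on $\PP_0$: for $u<w$ in $U$, no element increases $w-u$.
\end{rmk}

\section{Further questions}\label{sec:questions}

Our results concern topological flows, and we have not addressed whether the non-transitive ones can be made smooth. Theorem \ref{counter} also leaves open whether properness follows from the other axioms under some additional hypothesis.

\begin{que}
Is a flowable action that is cocompact on $\Sigma^+$ and $\Sigma^-$ necessarily proper on them?
\end{que}

\begin{que}
Is there an example as in Theorem \ref{counter} on a non-singular plane with non-separated leaves?
\end{que}

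\begin{thebibliography}{BFeM}

\bibitem[BWZ]{BWZ} H. Baik, C. Wu and B. Zhao, \emph{Reconstruction of Anosov flows from infinity}, arXiv:2407.07634.

\bibitem[Bar]{Bar} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems 15 (1995).

\bibitem[BBM]{BBM} T. Barthelm\'e, C. Bonatti and K. Mann, \emph{Completing prelaminations}, preprint, 2024.

\bibitem[BFeM]{BFeM} T. Barthelm\'e, S. Fenley and K. Mann, \emph{Reconstructing flows from the orbit space}, arXiv:2509.01594.

\bibitem[BFrM]{BFrM} T. Barthelm\'e, S. Frankel and K. Mann, \emph{Orbit equivalences of pseudo-Anosov flows}, arXiv:2211.10505.

\bibitem[BL]{BL} T. Barthelm\'e and L. Lu, \emph{Transitive Anosov flows on non-compact manifolds}, arXiv:2503.22975.

\bibitem[BM]{BM} T. Barthelm\'e and K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

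\bibitem[BI]{BI} F. B\'eguin and I. Iakovoglou, \emph{From Markovian actions to Anosov flows}, arXiv:2607.25604.

\bibitem[Car]{Car} J. Carnevale, \emph{Amalgamated free products of circle actions with a bounded number of fixed points}, arXiv:2604.23064.

\bibitem[CJ]{CJ} A. Casson and D. Jungreis, \emph{Convergence groups and Seifert fibered 3-manifolds}, Invent. Math. 118 (1994).

\bibitem[Fen94]{Fen94} S. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. 139 (1994).

\bibitem[Fen12]{Fen12} S. Fenley, \emph{Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry}, Geom. Topol. 16 (2012).

\bibitem[FM]{FM} S. Fenley and L. Mosher, \emph{Quasigeodesic flows in hyperbolic 3-manifolds}, Topology 40 (2001).

\bibitem[Gab]{Gab} D. Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992).

\bibitem[Kov]{Kov} N. Kova\v{c}evi\'c, \emph{Examples of M\"obius-like groups which are not M\"obius groups}, Trans. Amer. Math. Soc. 351 (1999).

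\bibitem[MT]{MT} K. Mann and S. J. Taylor, \emph{A characterization of pseudo-Anosov orbit spaces via bifoliated planes}, arXiv:2606.16588.

\bibitem[Sco]{Sco} G. P. Scott, \emph{Compact submanifolds of 3-manifolds}, J. London Math. Soc. (2) 7 (1973).

\bibitem[Thu]{Thu} W. Thurston, \emph{Three-manifolds, foliations and circles, I}, preprint, 1997.

\bibitem[Tuk]{Tuk} P. Tukia, \emph{Homeomorphic conjugates of Fuchsian groups}, J. Reine Angew. Math. 391 (1988).

\end{thebibliography}

\end{document}
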